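\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\spl}{\mathbin{\triangleleft}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\begin{document}

\title{Finitely generated tree-automatic groups\\ are virtually abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper classifies the finitely generated groups whose multiplication table can be recognized by a finite tree
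automaton: they are exactly the virtually abelian groups. More generally, every finitely generated subgroup of a
tree-automatic group is virtually abelian. For word automata these are theorems of Oliver \& Thomas and of Nies \&
Thomas, whose proofs begin from polynomial growth. It is shown that the growth argument does not extend to trees, since
a finitely generated submonoid of a tree-automatic monoid can have exponential growth. The classification is deduced
instead from a structure theorem: in a tree-automatic group, every element with infinitely many conjugates lies outside
some subgroup whose index is bounded in terms of the number of states. In particular, no infinite simple group is
tree-automatic. The results on groups remain true when the automaton may consult arbitrary advice.
\end{abstract}

\section{Introduction}

One way to describe an infinite group by a finite amount of data is to give a machine that recognizes its multiplication
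table. The choice of machine has strong algebraic consequences. Context-free grammars, applied to suitably written
tables, give precisely the word-hyperbolic groups \cite{gilman}. Finite automata that read three words in parallel give
the \emph{word-automatic} or FA-presentable groups of Khoussainov \& Nerode \cite{kn}. (These are not the automatic
groups of geometric group theory, where only multiplication by generators need be recognized.) Replacing words by finite
trees gives the \emph{tree-automatic} groups \cite{bg}. Like word-automatic groups, they have decidable first-order
theories, but they form a larger class, which includes the multiplicative group of positive rationals.

For words, the finitely generated case is understood. Oliver \& Thomas proved that a finitely generated group is
word-automatic if and only if it is virtually abelian \cite{ot}. Nies \& Thomas showed that every finitely generated
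subgroup of a word-automatic group is virtually abelian \cite{nt}, and there is a corresponding classification of
cancellative semigroups \cite{cort}. All of these results pass through polynomial growth and Gromov's theorem
\cite{gromov}.

For trees, less is known. Delhomm\'e developed a decomposition method that excludes the random graph and large ordinals
\cite{delhomme}. Colcombet \& L\"oding excluded the free monoid of rank two, even for automata that consult a fixed
infinite tree of advice \cite{cl}. As far as we are aware, it has remained open which finitely generated groups are
tree-automatic. This paper settles that problem: they are the virtually abelian groups, and the theorem of Nies \& Thomas
also holds for trees (Section~\ref{sec:main}).

The work of Cain \& Pfeiffer on word-hyperbolic semigroups \cite{cp} draws its algorithms
from the fact that a grammar describes the \emph{entire} multiplication table. One of their techniques is used here.
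It is to evaluate a long product by multiplying in pairs, which keeps the representatives small \cite[\S~7]{cp}.
In Section~\ref{sec:growth} this gives a polynomial-time word problem for finitely generated subsemigroups of
tree-automatic semigroups. It does not give polynomial growth, and an example shows that polynomial growth can fail.

A step in our main proof resembles their labelling of non-terminals by group elements \cite[\S~11]{cp}, an idea with roots in Anisimov's work
on group languages \cite{anisimov}. Suppose a grammar derives only words of the form $w\#w^{\mathrm{rev}}$. If a
non-terminal occurs between $p$ and $q^{\mathrm{rev}}$ and derives $r\#s^{\mathrm{rev}}$, then $pr=qs$, and so the
element $p^{-1}q=rs^{-1}$ of the free group depends on neither derivation. Thus interchangeability and cancellation
together force a quotient to be constant. Section~\ref{sec:label} proves a statement of this kind for tree automata. The
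difference is that the operation of joining two pieces of a tree has no given relation to the group operation, so
there is no equation $pr=qs$ to start from. A substitute is obtained from Ramsey's theorem and cancellation in a long
product.

The resulting labels are used in Section~\ref{sec:main} to construct subgroups of bounded index. This yields a structure
theorem for all tree-automatic groups, finitely generated or not, and the proof uses neither Gromov's theorem nor the
decidability of first-order theories. Some questions that remain are collected in Section~\ref{sec:questions}.

\section{Preliminaries}

For background on tree automata and automatic structures, see \cite{tata,bg}.

A \emph{node} is a word over $\{0,1\}$; the empty word $\eps$ is the root. The \emph{cone} of a node $v$ is the set of
nodes having $v$ as a prefix. Let $\Sigma$ be a finite alphabet containing a blank symbol. A \emph{tree} is a map $t$
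from the set of nodes to $\Sigma$ whose \emph{support}, the set of nodes with non-blank labels, is finite. Its
\emph{height} $\hgt(t)$ is the least $h$ such that every node of length at least $h$ is blank. There are only finitely
many trees of each height. We say that $t$ \emph{vanishes below} $v$ if it is blank throughout the cone of $v$.

A \emph{tree automaton} reading triples has a finite set $Q$ of states, a subset of accepting states, a distinguished
state $q_0$, and a set of transitions contained in $Q\times\Sigma^3\times Q\times Q$. It accepts a triple of trees
$(x,y,z)$ if there is a \emph{run}, that is, a map $r$ from nodes to $Q$ such that
\[
\bigl(r(v),\,(x(v),y(v),z(v)),\,r(v0),\,r(v1)\bigr)
\]
is a transition for every $v$, the state $r(\eps)$ is accepting, and $r(v)=q_0$ for all but finitely many $v$. This is
the usual notion, with finite trees padded by blanks.

\begin{definition}
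A \emph{coding} of a semigroup $S$ is an injective map from $S$ to the set of trees over some finite alphabet. Elements
will be identified with their codes. The \emph{table} of the coding is $\{(x,y,xy):x,y\in S\}$. The semigroup is
\emph{tree-automatic} if it has a coding whose table is the set of triples accepted by some tree automaton.
\end{definition}

Some authors allow an element to have several codes, with equality also recognized by an automaton. This gives the same
class of structures \cite{cl}. Word-automatic semigroups are tree-automatic, since a word can be written along the nodes
$\eps,0,00,\ldots$.

\section{The limits of growth}
\label{sec:growth}

It is natural to begin by trying to bound the growth of a finitely generated tree-automatic group. This section shows
what that attempt achieves and why it stops short. The proof of the main theorem does not depend on it.

\begin{lemma}
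\label{lem:height}
Suppose the table of $S$ is recognized by an automaton with $N$ states. Then
$\hgt(xy)\leq\max\{\hgt(x),\hgt(y)\}+N$ for all $x,y\in S$.
\end{lemma}

\begin{proof}
Let $h=\max\{\hgt(x),\hgt(y)\}$, and suppose a longest node $w$ in the support of $xy$ has length at least $h+N$. Fix a
run on $(x,y,xy)$. Among the prefixes of $w$ of lengths $h,\ldots,h+N$ there are two, say $v$ and a longer node $v'$,
that carry the same state. Replace the labels and states in the cone of $v$ by those in the cone of $v'$. Since $x$ and
$y$ vanish below $v$, the result is a run on a triple $(x,y,z)$. The node $w$ is blank in $z$, so $z\neq xy$. This is a
contradiction.
\end{proof}

\begin{proposition}
\label{prop:wp}
Let $A$ be a finite subset of a tree-automatic semigroup. A product of $n$ elements of $A$ has height $O(\log n)$, and
the word problem for the subsemigroup generated by $A$ is soluble in polynomial time.
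\end{proposition}

\begin{proof}
Following \cite[\S~7]{cp}, multiply adjacent factors in pairs and repeat until one factor remains. There are
$\lceil\log_2 n\rceil$ rounds, and by Lemma~\ref{lem:height} each raises the greatest height by at most $N$. Hence
every tree that arises has height at most some $h=O(\log n)$.

To multiply two such trees, work upwards from the nodes of length $h$, recording at each node the states that can occur
there for some choice of the third tree. Then work downwards from an accepting state to read off the product. This takes
$O(2^h)$ steps, which is polynomial in $n$. Two words represent the same element if and only if the trees computed from
them are equal.
\end{proof}

There are only polynomially many \emph{words} of length $O(\log n)$, and this is why finitely generated word-automatic
semigroups have polynomial growth. A tree of logarithmic height, however, has room for $n$ independent bits. The next
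example shows that an associative multiplication can fill this room. It stores a word as a hierarchy of shorter words,
so that concatenation affects each level only near the join; this idea is borrowed from data structures for strings
\cite{msu}.

\begin{example}
\label{ex:growth}
Let $\Lambda=\{0,1\}^3$. Call a letter of $\Lambda$ \emph{even} or \emph{odd} according to its first coordinate. For an
even letter $x=(0,c,b_0)$, an odd letter $y=(1,c',b_1)$, and $e\in\{0,1\}$, let $d_e(x,y)=(c,c',b_e)$.

Consider finite or infinite terms built from constants $\mathbf 1$ and $\mathbf 0$ and binary symbols $[\lambda,\rho]$,
where $\lambda$ is an odd letter or $\eps$, and $\rho$ is an even letter or $\eps$. Put
$\hat x=[\eps,x](\mathbf 1,\mathbf 1)$ for even $x$ and $\hat y=[y,\eps](\mathbf 1,\mathbf 1)$ for odd $y$. Let
$\mathbf 1$ be an identity and $\mathbf 0$ a zero, and set
\begin{equation}
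\label{eq:rees}
[\lambda,\rho](m_0,m_1)\cdot[\lambda',\rho'](m_0',m_1')=[\lambda,\rho'](m_0g_0m_0',\,m_1g_1m_1').
\end{equation}
Here $g_e=\mathbf 1$ if $\rho=\lambda'=\eps$, and $g_e=\widehat{d_e(\rho,\lambda')}$ if $\rho$ and $\lambda'$ are both
letters. If exactly one of them is $\eps$, the product is instead $\mathbf 0$.

To see that this defines a monoid, let $P_k$ be the set of terms truncated at depth $k$, with $P_0$ the trivial monoid.
If $P_k$ is a monoid, then \eqref{eq:rees} makes $P_{k+1}$ a Rees matrix semigroup with zero over $P_k\times P_k$, with
an identity adjoined. The truncation maps $P_{k+1}\to P_k$ are homomorphisms, and the set of all terms is their inverse
limit.

For a word $u$ over $\Lambda$, write $\hat u$ for the product of the corresponding terms. Let $m$ and $m'$ be terms and
suppose $|u|\leq2$. The root symbol of $m\hat um'$ is determined by $u$ and the root symbols of $m$ and $m'$. If it is
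binary, its arguments are
\[
m_0\hat u_0m_0'\quad\text{and}\quad m_1\hat u_1m_1',
\]
where the words $u_e$ are determined by the same data, and the arguments $m_e$ of $m$ are taken to be $\mathbf 1$ when
$m=\mathbf 1$ (and likewise for $m'$). Each letter of $u_e$ uses up two letters from among those of $u$, the component
$\rho$ of $m$, and the component $\lambda$ of $m'$. Hence $|u_e|\leq2$, and $|u_e|\leq|u|/2$ if $m=m'=\mathbf 1$. It
follows that the finite terms form a submonoid $P$. Code them as trees, with $\mathbf 1$ as the blank. An automaton can
verify a product by passing the word $u$ from each node to its children, starting from $u=\eps$. So $P$ is
tree-automatic.

Now let $\theta$ be the substitution on $\{0,1\}^2$ given by $(c,c')\mapsto(0,c)(1,c')$. For a string $b$ of $2^k$
bits, let $w_k(b)$ be the word over $\Lambda$ whose first two coordinates spell $\theta^k(0,0)$ and whose third
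coordinates spell $b$. By \eqref{eq:rees},
\[
\widehat{w_{k+1}(b)}=[\eps,\eps]\bigl(\widehat{w_k(b')},\,\widehat{w_k(b'')}\bigr),
\]
where $b'$ consists of the first, third, \ldots\ bits of $b$, and $b''$ of the others. By induction on $k$, distinct
strings $b$ give distinct elements. Thus there are at least $2^{2^k}$ distinct products of $2^k$ letters, and the
submonoid of $P$ generated by the eight letters has exponential growth.
\end{example}

The classification must therefore use more about groups than the associative law.

\section{Other background}

\subsection{Ramsey theory}

We need the following form of the product Ramsey theorem.

\begin{theorem}[{\cite[\S~5.1]{grs}}]
\label{thm:box}
For all positive integers $d,c,p$ there is an integer $B(d,c,p)\geq p$ with the following property. If
$X_1,\ldots,X_d$ each have at least $B(d,c,p)$ elements and $X_1\times\cdots\times X_d$ is coloured with $c$ colours,
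then there are $p$-element subsets $Y_i\subseteq X_i$ such that $Y_1\times\cdots\times Y_d$ is monochromatic.
\end{theorem}

We also fix a non-principal ultrafilter on $\mathbb N$, and say that a statement holds for \emph{almost all} $n$ if the
set of $n$ for which it holds belongs to this ultrafilter. If for every $n$ one of finitely many statements holds, then
one of those statements holds for almost all $n$.

\subsection{Finite conjugacy classes}

The elements of a group $G$ that have only finitely many conjugates form a normal subgroup, the \emph{FC-centre} of $G$.
An element belongs to it if and only if its centralizer has finite index.

If a finitely generated group equals its FC-centre, then its centre has finite index, being the intersection of the
centralizers of the generators. By Schur's theorem, its derived subgroup is then finite.

Recall also that a finitely generated group has only finitely many subgroups of each finite index, and that such
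subgroups are finitely generated. See \cite{robinson} for these facts.

\section{Basic calculations}
\label{sec:basic}

This section isolates the one property of tree automata that the proof needs and extends it from multiplication to a few
other operations.

Fix a node $v$. The \emph{inner part} $\inn_v(x)$ of a tree $x$ is its restriction to the cone of $v$, and the
\emph{outer part} $\out_v(x)$ is its restriction to the remaining nodes. The \emph{splice} $x\spl y$ is the tree with
the outer part of $x$ and the inner part of $y$. Tuples are spliced componentwise. The subscript $v$ is omitted when the
node is fixed.

\begin{definition}
A coding of a group has \emph{width at most $N$} if, for every node $v$, the triples in its table can be coloured with
$N$ colours so that the splice at $v$ of any two triples of the same colour again lies in the table.
\end{definition}

Splicing arguments are standard for tree automata \cite{delhomme,cl}. Groups whose multiplication splits in this way
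across a single division of the data have been studied in model theory, under further hypotheses, by Berarducci \&
Mamino \cite{bm} and Wagner \cite{wagner}; their results are not used here.

\begin{lemma}
\label{lem:width}
If the table of a coding is recognized by a tree automaton with $N$ states, then the coding has width at most $N$.
\end{lemma}

\begin{proof}
Choose a run on each triple in the table, and colour the triple by the state at $v$. If two runs agree at $v$, their
splice is a run on the splice of the two triples.
\end{proof}

The same proof applies to automata with \emph{advice}. Here the table is defined by a monadic second-order formula in the
infinite binary tree, expanded by arbitrary fixed unary predicates, and elements are still coded by finite trees. By
Rabin's theorem \cite{rabin}, the table is recognized by an automaton on infinite trees that reads the predicates as an
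extra track. Splicing at $v$ leaves that track unchanged. It also preserves acceptance, because each infinite branch
either avoids the cone of $v$ or eventually stays in it. Hence these codings have finite width too.

For the rest of this section and the next, $G$ is a group with a coding of width at most $N$, and $v$ is a fixed node.

\begin{definition}
Let $f:G^k\to G$. A colouring of $G^k$ is \emph{adapted} to $f$ if, whenever $\mathbf x$ and $\mathbf y$ have the same
colour,
\[
\mathbf x\spl\mathbf y\in G^k\quad\text{and}\quad f(\mathbf x\spl\mathbf y)=f(\mathbf x)\spl f(\mathbf y).
\]
\end{definition}

\begin{lemma}
\label{lem:parts}
Suppose $\mathbf x$ and $\mathbf y$ have the same colour in a colouring adapted to $f$.
\begin{enumerate}
\item If $\inn(\mathbf x)=\inn(\mathbf y)$, then $\inn(f(\mathbf x))=\inn(f(\mathbf y))$.
\item If $\out(\mathbf x)=\out(\mathbf y)$, then $\out(f(\mathbf x))=\out(f(\mathbf y))$.
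\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\mathbf x\spl\mathbf y=\mathbf x$, so $f(\mathbf x)=f(\mathbf x)\spl f(\mathbf y)$. In the second
case $\mathbf x\spl\mathbf y=\mathbf y$, so $f(\mathbf y)=f(\mathbf x)\spl f(\mathbf y)$.
\end{proof}

\begin{lemma}
\label{lem:adapted}
There are adapted colourings
\begin{enumerate}
\item with $N^{m-1}$ colours for the product $(x_1,\ldots,x_m)\mapsto x_1\cdots x_m$, where $m\geq2$;
\item with $N$ colours for the quotient $(x,y)\mapsto x^{-1}y$;
\item with $N^2$ colours for conjugation $(x,y)\mapsto xyx^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the product, put $p_i=x_1\cdots x_i$, and record the colours of the triples $(p_{i-1},x_i,p_i)$ for
$2\leq i\leq m$. If a second tuple, marked with primes, has the same record, then all the splices below lie in $G$ and
\[
(p_{i-1}\spl p_{i-1}')(x_i\spl x_i')=p_i\spl p_i'\qquad(2\leq i\leq m).
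\]
Hence the product of the $x_i\spl x_i'$ is $p_m\spl p_m'$.

For the quotient, record the colour of $(x,x^{-1}y,y)$. For conjugation, record the colours of $(x,y,xy)$ and
$(xyx^{-1},x,xy)$. In each case the spliced triples lie in the table, and solving the resulting equations in $G$ gives
the required identity.
\end{proof}

\section{Labelling}
\label{sec:label}

This section shows that a quotient of two elements with the same inner part can often be made independent of that inner
part. The bounds obtained depend only on $N$, and in particular not on $v$.

\begin{lemma}
\label{lem:rectangle}
There is an integer $M\geq2$, depending only on $N$, with the following property. Let $y(i,r)\in G$ for
$1\leq i,r\leq M$. Suppose that the outer part of $y(i,r)$ depends only on $i$ and its inner part depends only on $r$.
Then there exist $i\neq j$ and $r\neq s$ such that
\begin{equation}
\label{eq:rectangle}
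y(i,r)^{-1}y(j,r)=y(i,s)^{-1}y(j,s).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
m=N+1,\qquad p=B(m,N^m,2),\qquad M=B(2m,N^{m-1},p).
\]
For $\mathbf i,\mathbf r\in\{1,\ldots,M\}^m$, let
\[
Y(\mathbf i,\mathbf r)=y(i_1,r_1)\,y(i_2,r_2)\cdots y(i_m,r_m).
\]

The first step is to separate the inner and outer parts of these products. Give $(\mathbf i,\mathbf r)$ the colour of
the tuple $\bigl(y(i_k,r_k)\bigr)_{k=1}^m$ in the colouring adapted to the $m$-fold product. By
Theorem~\ref{thm:box}, there are $p$-element sets $I_1,\ldots,I_m,R_1,\ldots,R_m$ such that this colour is constant for
$\mathbf i\in\prod I_k$ and $\mathbf r\in\prod R_k$. By Lemma~\ref{lem:parts}, on this box,
\begin{equation}
\label{eq:separate}
\text{$\out(Y(\mathbf i,\mathbf r))$ depends only on $\mathbf i$, and $\inn(Y(\mathbf i,\mathbf r))$ only on $\mathbf r$.}
\end{equation}

Next, choose distinct $i_k,j_k\in I_k$ for each $k$. From now on let $\mathbf i=(i_1,\ldots,i_m)$, and let
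$\mathbf i^{(k)}$ be obtained from it by replacing $i_k$ with $j_k$. For $\mathbf r\in\prod R_k$, consider the pair
\[
\pi_k(\mathbf r)=\bigl(Y(\mathbf i,\mathbf r),\,Y(\mathbf i^{(k)},\mathbf r)\bigr)
\]
and its quotient $S_k(\mathbf r)=Y(\mathbf i,\mathbf r)^{-1}Y(\mathbf i^{(k)},\mathbf r)$. The first $k-1$ factors of
the two products cancel, leaving
\begin{equation}
\label{eq:cancel}
S_k(\mathbf r)=w^{-1}\,y(i_k,r_k)^{-1}y(j_k,r_k)\,w,\qquad w=y(i_{k+1},r_{k+1})\cdots y(i_m,r_m).
\end{equation}
In particular, $S_k(\mathbf r)$ does not depend on $r_1,\ldots,r_{k-1}$.

Let $\delta_k(\mathbf r)$ be the colour of $\pi_k(\mathbf r)$ in the colouring adapted to the quotient. The vector
$(\delta_1(\mathbf r),\ldots,\delta_m(\mathbf r))$ takes at most $N^m$ values. By Theorem~\ref{thm:box}, we may shrink
each $R_k$ to a set of two elements so that this vector is constant on $\prod R_k$. Since $m>N$, there are $k<l$ with
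$\delta_k=\delta_l$.

Choose $\mathbf r,\mathbf s\in\prod R_k$ that differ in the $k$-th coordinate and nowhere else. We claim that
$S_k(\mathbf r)=S_k(\mathbf s)$. The pairs $\pi_k(\mathbf r)$ and $\pi_k(\mathbf s)$ have the same colour, and by
\eqref{eq:separate} they have the same outer parts. So Lemma~\ref{lem:parts} gives
\[
\out(S_k(\mathbf r))=\out(S_k(\mathbf s)).
\]
The pairs $\pi_k(\mathbf r)$ and $\pi_l(\mathbf r)$ have the same colour, and by \eqref{eq:separate} they have the same
inner parts. The same is true with $\mathbf s$ in place of $\mathbf r$. Moreover $S_l(\mathbf r)=S_l(\mathbf s)$,
because $k<l$. Therefore
\[
\inn(S_k(\mathbf r))=\inn(S_l(\mathbf r))=\inn(S_l(\mathbf s))=\inn(S_k(\mathbf s)).
\]
The coding is injective, so the claim follows.

The element $w$ in \eqref{eq:cancel} is the same for $\mathbf r$ and $\mathbf s$. Cancelling it gives
\eqref{eq:rectangle} with $(i,j,r,s)=(i_k,j_k,r_k,s_k)$.
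\end{proof}

We can now attach a finite set of labels to the node $v$.

\begin{lemma}
\label{lem:labels}
Let $M$ be as in Lemma~\ref{lem:rectangle}. There is a finite set $Z_v$ of inner parts at $v$ such that, whenever
$x_1,\ldots,x_M\in G$ all have the same inner part, $\inn(x_i^{-1}x_j)\in Z_v$ for some $i<j$.
\end{lemma}

\begin{proof}
Suppose no finite set has this property. Then we can choose, for $r=1,2,\ldots$ in turn, a row of elements
$x_{r,1},\ldots,x_{r,M}$ with a common inner part such that none of the inner parts
\[
\inn(x_{r,i}^{-1}x_{r,j}),\qquad i<j,
\]
arises in this way from an earlier row.

For each row, record the colours of all the pairs $(x_{r,i},x_{r,j})$ with $i<j$ in the colouring adapted to the
quotient. There are finitely many possible records, so some $M$ rows have the same record. Renumber them $1,\ldots,M$,
and put
\[
y(i,r)=x_{1,i}\spl x_{r,i}.
\]
Since the colouring is adapted, each $y(i,r)$ lies in $G$, and for $i<j$,
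\[
y(i,r)^{-1}y(j,r)=(x_{1,i}^{-1}x_{1,j})\spl(x_{r,i}^{-1}x_{r,j}).
\]
By the choice of the rows, different values of $r$ give different inner parts on the right. So \eqref{eq:rectangle}
fails whenever $i<j$ and $r\neq s$. Taking inverses shows that it also fails when $i>j$. But the outer part of $y(i,r)$
depends only on $i$ and its inner part only on $r$, which contradicts Lemma~\ref{lem:rectangle}.
\end{proof}

\section{Being virtually abelian}
\label{sec:main}

This section proves the structure theorem and deduces the classification. The subgroups required are obtained by
following a sequence of conjugates along an infinite branch.

Let $G$ be a group with a coding of width at most $N$. Let $\eps=v_0,v_1,v_2,\ldots$ be an infinite branch, so that each
$v_{m+1}$ is a child of $v_m$, and let $x_0,x_1,x_2,\ldots$ be any sequence in $G$. Define $H$ to be the set of $g\in G$
for which there exists $m$ such that
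\begin{equation}
\label{eq:H}
x_ngx_n^{-1}\text{ vanishes below $v_m$ for almost all $n$.}
\end{equation}
If \eqref{eq:H} holds for one value of $m$, it holds for all larger values.

We shall twice use the following observation. Suppose that, for some $m$, the inner part of $x_ngx_n^{-1}$ at $v_m$ lies
in a fixed finite set for almost all $n$. The members of that set have finite supports, so they all vanish below
$v_{m'}$ for some $m'\geq m$. Hence $g\in H$.

\begin{lemma}
\label{lem:subgroup}
The set $H$ is a subgroup of $G$.
\end{lemma}

\begin{proof}
The code of the identity has finite support, so $1\in H$. Let $g,h\in H$, and choose $m$ so that \eqref{eq:H} holds for
both. For almost all $n$, both components of the pair $(x_ngx_n^{-1},\,x_nhx_n^{-1})$ have blank inner part at $v_m$. By
Lemmata~\ref{lem:parts} and~\ref{lem:adapted}, the inner part at $v_m$ of the quotient $x_ng^{-1}hx_n^{-1}$ takes at
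most $N$ values for these $n$. So $g^{-1}h\in H$.
\end{proof}

\begin{lemma}
\label{lem:index}
The index of $H$ in $G$ is less than $K=N^2M$, where $M$ is as in Lemma~\ref{lem:rectangle}.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_K\in G$. Choose $m$ so that all of them vanish below $v=v_m$.

Fix $n$. The $K$ pairs $(x_n,g_i)$ all have the same inner parts at $v$. At least $M$ of them have the same colour in
the colouring adapted to conjugation. By Lemma~\ref{lem:parts}, the corresponding elements $x_ng_ix_n^{-1}$ have the
same inner part. By Lemma~\ref{lem:labels}, there are therefore $i<j$ such that
\[
\inn_v(x_ng_i^{-1}g_jx_n^{-1})\in Z_v.
\]

The pair $(i,j)$ may depend on $n$, but there are finitely many pairs, so one of them serves for almost all $n$. Since
$Z_v$ is finite and does not depend on $n$, we have $g_i^{-1}g_j\in H$ for this pair. Thus any $K$ elements of $G$
include two in the same left coset of $H$.
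\end{proof}

\begin{theorem}
\label{thm:structure}
For every $N$ there is an integer $K$ with the following property. If a group $G$ has a coding of width at most $N$,
then the intersection of all subgroups of index at most $K$ in $G$ is contained in the FC-centre of $G$. In particular,
this holds if the table of $G$ is recognized by a tree automaton with $N$ states, with or without advice.
\end{theorem}

\begin{proof}
Let $K$ be as in Lemma~\ref{lem:index}, and suppose $t\in G$ has infinitely many conjugates. These have unbounded
heights, so the union of their supports is infinite. By K\"onig's lemma, there is an infinite branch $v_0,v_1,\ldots$
such that the cone of every $v_n$ meets this union. For each $n$, choose $x_n\in G$ such that $x_ntx_n^{-1}$ does not
vanish below $v_n$.

Form $H$ from this branch and this sequence. By Lemmata~\ref{lem:subgroup} and~\ref{lem:index}, it is a subgroup of
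index less than $K$. For every $m$ and every $n\geq m$, the element $x_ntx_n^{-1}$ does not vanish below $v_m$. Hence
$t\notin H$. The last sentence of the statement follows from Lemma~\ref{lem:width} and the remark after it.
\end{proof}

The FC-centre itself need not have finite index. The restricted direct product of countably many infinite dihedral
groups is tree-automatic, since the $n$-th coordinate can be written in the cone of $0^n1$ with the identity coded by
blanks. Its FC-centre is the product of the translation subgroups. Finite generation removes this phenomenon:

\begin{theorem}
\label{thm:local}
Every finitely generated subgroup of a group with a coding of finite width is virtually abelian. In particular, every
finitely generated subgroup of a tree-automatic group is virtually abelian.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a finitely generated subgroup of such a group $G$, and let $K$ be given by
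Theorem~\ref{thm:structure}. Let $\Gamma_0$ be the intersection of the subgroups of index at most $K$ in $\Gamma$. There
are finitely many of these, so $\Gamma_0$ has finite index in $\Gamma$ and is finitely generated.

A subgroup of index at most $K$ in $G$ meets $\Gamma$ in a subgroup of index at most $K$, and so contains $\Gamma_0$.
Hence $\Gamma_0$ lies in the FC-centre of $G$, and therefore equals its own FC-centre. So the centre of $\Gamma_0$ is an
abelian subgroup of finite index in $\Gamma_0$, and thus in $\Gamma$.
\end{proof}

\begin{theorem}
\label{thm:classification}
For a finitely generated group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is virtually abelian;
\item $G$ is word-automatic;
\item $G$ is tree-automatic;
\item $G$ embeds in a group that is tree-automatic with advice.
\end{enumerate}
\end{theorem}

\begin{proof}
Every finitely generated virtually abelian group is word-automatic \cite{ot}, so (1) implies (2). It is immediate that
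(2) implies (3) and that (3) implies (4). By Theorem~\ref{thm:local}, (4) implies (1).
\end{proof}

Thus no tree-automatic group contains a non-abelian free group, the integral Heisenberg group, a lamplighter group, or
an infinite finitely generated torsion group. A word-hyperbolic group always has a context-free multiplication table,
but it is tree-automatic only when it is finite or virtually cyclic.

Theorem~\ref{thm:structure} also restricts groups that are not finitely generated, including locally finite ones, about
which Theorem~\ref{thm:local} says nothing.

\begin{corollary}
Let $G$ be a tree-automatic group, with or without advice.
\begin{enumerate}
\item The quotient of $G$ by its FC-centre is locally finite and has finite exponent.
\item If $G$ has no proper subgroup of finite index, then $G$ is abelian.
\item If $G$ is simple, then $G$ is finite.
\item If $G$ is torsion-free, then it satisfies a law $[x^e,y^e]=1$ with $e\geq1$.
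\end{enumerate}
\end{corollary}

\begin{proof}
Let $K$ be given by Theorem~\ref{thm:structure}, and put $e=K!$.
\begin{enumerate}
\item The proof of Theorem~\ref{thm:local} shows that every finitely generated subgroup has finite image in the
  quotient. Every subgroup of index at most $K$ contains every $e$-th power, so the exponent of the quotient divides $e$.
\item By Theorem~\ref{thm:structure}, $G$ equals its FC-centre. So every centralizer has finite index, and hence is all
  of $G$.
\item An infinite simple group has no proper subgroup of finite index. By (2) it would be abelian, and simple abelian
  groups are finite.
\item The elements $x^e$ and $y^e$ lie in the FC-centre, so the subgroup they generate has finite derived subgroup. As
  $G$ is torsion-free, they commute.\qedhere
\end{enumerate}
\end{proof}

\section{Open problems}
\label{sec:questions}

The following questions mark the limits of the method.

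\begin{question}
Is every finitely generated subgroup of an $\omega$-tree-automatic group virtually abelian?

In this setting elements are coded by infinite trees. For injective codings, the arguments of
Sections~\ref{sec:basic} and~\ref{sec:label} are unchanged, but Section~\ref{sec:main} depends on codes having finite
support.
\end{question}

\begin{question}
Is there, for each $N$, an integer $K$ such that in every group with a coding of width at most $N$, the intersection of
the subgroups of index at most $K$ is abelian?

This would give information about families of finite groups of bounded width, for which
Theorem~\ref{thm:structure} is vacuous.
\end{question}

\begin{question}
Does every finitely generated tree-automatic semigroup have polynomial growth?

Example~\ref{ex:growth} does not answer this, because the submonoid of exponential growth is not the whole of $P$, and
we do not claim that it is itself tree-automatic.
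\end{question}

\begin{question}
Does every finitely generated cancellative tree-automatic semigroup embed in a virtually abelian group?

For word automata the answer is yes \cite{cort}. The proof of Lemma~\ref{lem:rectangle} uses inverses, and we do not
know how to replace them by cancellation alone.
\end{question}

\end{document}
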